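\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,url}

\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Arun}{\cA_{\mathrm{run}}}
\newcommand{\Aover}{\cA_{\mathrm{over}}}
\newcommand{\pspace}{\textsc{PSpace}}
\newcommand{\expspace}{\textsc{ExpSpace}}
\newcommand{\NQD}{\mathrm{NQ}[\Diamond]}
\newcommand{\NQB}{\mathrm{NQ}[\Box]}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\st}[1]{\mathit{#1}}
\newcommand{\Use}{\op{use}}
\newcommand{\Fill}{\op{fill}}
\newcommand{\Skip}{\op{skip}}
\newcommand{\Rep}{\op{Rep}}
\newcommand{\ok}{\st{ok}}
\newcommand{\err}{\st{err}}

\title{The Cost of Nested Reachability Queries in Mobile Ad Hoc Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
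We determine the complexity of parameterized verification for broadcast
networks with spontaneous movement, for queries that combine cardinality
constraints, boolean connectives and nested reachability modalities. The
problem is \pspace-complete if a query uses only ``possibly'' or only
``always''. With both it is \expspace-complete, already for three fixed
queries that merely test the presence or absence of states. As a consequence,
the cut-off problem for almost-sure reachability is \expspace-complete, for
these networks and for register protocols, and cut-offs can be doubly
exponential. This closes a gap open since 2016 and refutes a \pspace\ bound
announced in 2022.
\end{abstract}

\section{Introduction}

In a mobile ad hoc network, an unknown number of nodes run the same
finite-state protocol. A message reaches the current neighbours of its sender,
and the links may change at any moment. Parameterized verification asks whether
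a network of some size exhibits a given behaviour. With static links, even the
reachability of a control state is undecidable, but movement makes it
decidable~\cite{DSZ10}.

Delzanno, Sangnier, Traverso and Zavattaro~\cite{DSTZ12a} classified the cost
of reaching a set of configurations. It is \textsc{PTime}-complete if the
target prescribes the presence of states, \textsc{NP}-complete if it may also
prescribe their absence, and \pspace-complete if it fixes the number of nodes
in every state. These questions concern a single execution. Many requirements
concern several: a network can complete its task and can never fail, or it can
always recover, or it reaches a goal with probability one.

In this paper we extend the classification to all queries built from
cardinality constraints, boolean connectives, and the modalities $\Diamond$
(in some reachable configuration) and $\Box$ (in all of them). Constants are
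written in binary. We first show that the \pspace\ bound holds at any nesting
depth as long as only one of the two modalities is used
(Theorem~\ref{thm:one}). Our main result is that the general problem is
\expspace-complete (Theorem~\ref{thm:main}). One $\Diamond$ and one $\Box$
suffice for hardness, whether side by side or nested in either order. Finally,
we deduce that it is \expspace-complete to decide whether all large networks
reach a state almost surely, and that the answer may stabilize only at a doubly
exponential size. The same holds for processes that communicate through a
shared register (Theorem~\ref{thm:cutoff}).

\smallskip\noindent
{\bf Related Work.}
The \pspace\ bound of~\cite{DSTZ12a} was extended in~\cite{DSTZ12b} to targets
with unary lower and upper bounds, by tracking some nodes exactly and only the
set of states of the others. Bouyer et al.~\cite{BMRSS16} introduced the
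cut-off problem for register protocols. They showed that it is \pspace-hard and
in \expspace, and that the worst-case cut-off lies between an exponential and a
double exponential. Balasubramanian and Weil-Kennedy~\cite{BW21} transferred
the \expspace\ bound to our model, also known as reconfigurable broadcast
networks. In~\cite{BGW22} it was claimed that boolean combinations of
reachability sets and the cut-off problem are in \pspace, and that cut-offs are
at most exponential. An erratum~\cite{BGWerr} reports a mistake in the proof,
found by Waldburger. We show that these claims are false.

Our upper bounds build on known ideas. Lemma~\ref{lem:copy} is the usual
copycat argument~\cite{DSTZ12a,BMRSS16}. Lemma~\ref{lem:compress} adapts the
abstraction of~\cite{DSTZ12b} and is close to Theorem~1 of~\cite{BGW22}, which
the erratum does not affect. Our version preserves the origin and destination
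of each node, as nesting requires. Such information was used, under the name of
transfer flows, for immediate observation protocols~\cite{WWGS24}. As we recall
it, Waldburger's thesis~\cite{Wal24} obtains in this way a doubly exponential
threshold and an exponential-space algorithm for a class of systems that
includes ours. We therefore claim no novelty for membership in \expspace, which
we prove for completeness by an induction in the style of Rackoff~\cite{Rac78}.

Our main lower bound uses Lipton's repeated squaring~\cite{Lip76,Esp98}.
Checking level by level that there are neither too few nor too many agents is
an idea used by Czerner for population protocols~\cite{Cze22}. Both
constructions rely on interactions that move an exact number of agents, and a
broadcast offers no such control. The new ingredient is a simulation of exact
counters by resources that can only be consumed and refilled. Resources of this
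kind appear in consumption games~\cite{BCKN12}.

\section{A Model for Mobile Ad Hoc Networks}

\subsection{Syntax and semantics}

We use the model of~\cite{DSTZ12a}.

\begin{definition}
A process $\cP=\tuple{Q,\Sigma,R,Q_0}$ consists of finite sets $Q$ of states
and $\Sigma$ of messages, a set $Q_0\subseteq Q$ of initial states, and a set
$R$ of broadcast rules $\tuple{q,!!a,q'}$ and reception rules
$\tuple{q,??a,q'}$, where $q,q'\in Q$ and $a\in\Sigma$.
\end{definition}

A state for which no reception of $a$ is listed ignores $a$. We write $\tau$
for the broadcast of a message that all states ignore. A network is a finite
non-empty graph labelled by states. Either a node fires a broadcast rule and
its neighbours receive the message, or the edges change arbitrarily.

Since the edges can be redrawn before each broadcast, we leave them out. A
\emph{configuration} is then a map $\gamma:V\to Q$ on a finite non-empty set of
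nodes, and it is \emph{initial} if $\gamma(V)\subseteq Q_0$. In a \emph{step}
$\gamma\to\gamma'$, one node fires a rule $\tuple{p,!!a,p'}$, and each other
node either fires a reception rule for $a$ or keeps its state. We write $\to^*$
for reachability, $\#\gamma(q)$ for the number of nodes in state $q$, and
$\gamma+q$ for $\gamma$ with one more node in state $q$.

\subsection{Nested Reachability Problems}

\emph{Queries} are given by the grammar
\[
\varphi::=\#q\geq b\mid\neg\varphi\mid\varphi\wedge\varphi\mid
\varphi\vee\varphi\mid\Diamond\varphi ,
\]
where $q\in Q$ and $b\in\nat$ is written in binary. We let
$\gamma\models\#q\geq b$ if $\#\gamma(q)\geq b$, and
$\gamma\models\Diamond\varphi$ if $\gamma\to^*\gamma'$ for some
$\gamma'\models\varphi$. We write $\Box\varphi$ for
$\neg\Diamond\neg\varphi$, and $\#q=b$ has the obvious meaning. A
\emph{literal} is an atom or a negated atom. The class $\NQD$ consists of the
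queries built from literals with $\wedge$, $\vee$ and $\Diamond$. The class
$\NQB$ is defined in the same way with $\Box$. The Nested Reachability Problem
(NRP) is the following.
\begin{description}
\item[Input:] A process $\cP$ and a query $\varphi$.
\item[Output:] Yes, if some initial configuration satisfies $\varphi$.
\end{description}
The problems of~\cite{DSTZ12a,DSTZ12b} correspond to queries $\Diamond\psi$
where $\psi$ has no modality. Throughout, $n=|Q|$, $d$ is the number of
modalities in $\varphi$, and $K$ is the maximum of $1$ and the constants of
$\varphi$.

\section{NRP restricted to queries in $\NQD$ or $\NQB$}

The lower bounds for these two classes follow from earlier work.

\begin{proposition}\label{prop:pspace}
NRP is \pspace-hard for $\NQD$ and for $\NQB$.
\end{proposition}
\begin{proof}
Given $\cP$ and $\psi=\bigwedge_{q\in Q}\#q=b_q$, it is \pspace-hard to decide
whether an initial configuration satisfies
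$\Diamond\psi$~\cite[Proposition~3]{DSTZ12a}. This settles $\NQD$. Now add a
fresh state $q_0$ with a $\tau$-rule to each state of $Q_0$, and make it the
only initial state. The query $(\#q_0=\sum_q b_q)\wedge\Box\neg\psi$ holds in
an initial configuration iff the original instance is negative. Since \pspace\
is closed under complement, this settles $\NQB$. \qed
\end{proof}

For the upper bounds we record where each node starts and ends. Given
$\gamma,\gamma':V\to Q$, the \emph{matrix of} $W\subseteq V$ is the element of
$\nat^{Q\times Q}$ whose entry $(p,q)$ counts the nodes $v\in W$ with
$\gamma(v)=p$ and $\gamma'(v)=q$. A matrix is \emph{feasible} if it is the
matrix of $V$ for some $\gamma\to^*\gamma'$. Nodes are interchangeable, so
every pair $\gamma,\gamma'$ with a feasible matrix satisfies
$\gamma\to^*\gamma'$. We write $|M|$ for the sum of the entries of $M$, and
$\mathbf 1_M$ for the $0/1$ matrix with the same support as $M$. We write
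$M\sqsubseteq M'$ if $M\leq M'$ and the two supports are equal.

It is convenient to group steps. For a rule $r=\tuple{p,!!a,p'}$ let
\[
D_r=\{(p,p')\}\cup\{(q,q)\mid q\in Q\}\cup
\{(q,q')\mid\tuple{q,??a,q'}\in R\}.
\]
In an \emph{$r$-round}, every node moves along a pair of $D_r$, and at least
one node makes the \emph{sender's move} $(p,p')$. Every step is a round.
Conversely, a round is realized by a sequence of steps. One node making the
sender's move broadcasts to all nodes that need a reception, and then the other
nodes making the sender's move broadcast to nobody.

\begin{lemma}\label{lem:copy}
If $M$ is feasible and $M\sqsubseteq M'$, then $M'$ is feasible.
\end{lemma}
\begin{proof}
A sequence of rounds remains one if we add a node that makes the same moves as
an existing node. \qed
\end{proof}

\begin{lemma}\label{lem:compress}
Let $f(k)=(k+2)^{2n^3}$ and $A,H\in\nat^{Q\times Q}$. If $A+H$ is feasible and
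$|A|\leq k$, then $A+f(k)\mathbf 1_H$ is feasible.
\end{lemma}
\begin{proof}
Take an execution $\gamma_0\to\dots\to\gamma_m$ with matrix $A+H$, and split
its nodes into a set $V_0$ with matrix $A$ and a set $V_1$ with matrix $H$. The
\emph{signature} at time $t$ is $\sigma_t=(A_t,S_t)$, where $A_t$ is the matrix
of $V_0$ for the pair $\gamma_0,\gamma_t$, and
\[
S_t=\{(\gamma_0(v),\gamma_t(v),\gamma_m(v))\mid v\in V_1\}.
\]
There are at most $(k+1)^{n^2}2^{n^3}\leq f(k)$ signatures. Erasing cycles from
$\sigma_0,\dots,\sigma_m$ leaves a sequence $(A^j,S^j)_{0\leq j\leq\ell}$ from
$\sigma_0$ to $\sigma_m$ with $\ell<f(k)$. For each $j\geq1$ there is a step
$t_j$ with $\sigma_{t_j-1}=(A^{j-1},S^{j-1})$ and $\sigma_{t_j}=(A^j,S^j)$. Let
$r_j$ be its broadcast rule and $v_j$ its sender.

A \emph{trajectory} is a sequence of states $u_0,\dots,u_\ell$ with
$(u_{j-1},u_j)\in D_{r_j}$ for all $j$. A family of trajectories is a sequence
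of rounds if, for each $j$, some member makes the sender's move of $r_j$ at
position $j$. We build such a family in two parts.

First start one trajectory in $\gamma_0(v)$ for each $v\in V_0$. Suppose that
after $j-1$ moves the matrix of their first and current states is $A^{j-1}$. As
$A^{j-1}=A_{t_j-1}$, we can match them bijectively with the nodes of $V_0$ so
that first states agree with $\gamma_0$ and current states agree with
$\gamma_{t_j-1}$. Extend each trajectory by the move of its node in step $t_j$.
The matrix becomes $A^j$, and the sender's move is made if $v_j\in V_0$. At the
end the matrix is $A^\ell=A$.

Next, for $(s,e)$ in the support of $H$, say that a trajectory has \emph{type}
$(s,e)$ if $(s,u_j,e)\in S^j$ for all $j$. Since $S^0=S_0$ and $S^\ell=S_m$, it
then starts in $s$ and ends in $e$. Every $(s,u,e)\in S^{j-1}$ comes from a
node of $V_1$ at time $t_j-1$, and the next move of that node gives a $u'$ with
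$(u,u')\in D_{r_j}$ and $(s,u',e)\in S^j$. In the same way, every triple of
$S^j$ has a predecessor in $S^{j-1}$. Hence every type has a trajectory.
Moreover, if $v_j\in V_1$, the move of $v_j$ at position $j$ extends in both
directions to a trajectory of type $(\gamma_0(v_j),\gamma_m(v_j))$. Take these
at most $\ell$ trajectories, and add others, possibly repeated, until each type
has exactly $f(k)$. The whole family is a sequence of rounds with matrix
$A+f(k)\mathbf 1_H$. \qed
\end{proof}

\begin{lemma}\label{lem:small}
If a query $\varphi$ of $\NQD$ or $\NQB$ holds in an initial configuration,
then it holds in one with at most $2^{\mathrm{poly}(n,d,\log K)}$ nodes.
\end{lemma}
\begin{proof}
Let $\varphi\in\NQD$ hold in an initial configuration $\gamma_0$. Go down the
query, choosing a true disjunct for each disjunction and a witness for each
$\Diamond$. This gives configurations $\gamma_0,\dots,\gamma_z$ on the same
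nodes, with $z\leq d$. They form a tree with root $\gamma_0$ in which each is
reachable from its parent. Any other family with these reachabilities, and with
the same truth values of the atoms of $\varphi$, also satisfies $\varphi$ at
its root.

For each $i$ and $q$, mark $\min(K,\#\gamma_i(q))$ nodes that are in state $q$
in $\gamma_i$. At most $k=(d+1)nK$ nodes are marked. The \emph{profile} of a
node $v$ is $(\gamma_0(v),\dots,\gamma_z(v))$. For each profile of an unmarked
node, replace the unmarked nodes having it by exactly $f(k)$ nodes with that
profile. We obtain $\gamma'_0,\dots,\gamma'_z$ on at most $k+n^{d+1}f(k)$
nodes, and $\gamma'_0$ is initial. If $\#\gamma_i(q)\leq K$, all these nodes
are marked and the count is unchanged. Otherwise the count remains at least
$K$. So the atoms keep their values. For an edge of the tree, let $A$ and $H$
be the matrices of the marked and unmarked nodes. The new matrix is $A+H'$ with
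$f(k)\mathbf 1_H\sqsubseteq H'$, which is feasible by
Lemmas~\ref{lem:compress} and~\ref{lem:copy}. Thus $\gamma'_0\models\varphi$.

For $\NQB$, we show that every $\psi\in\NQD$ with at most $d$ modalities and
constants at most $K$ has the following property:
\[
\text{if }\#\gamma(q)\geq n^dK\text{ and }\gamma\models\psi,
\text{ then }\gamma+q\models\psi .
\]
This is clear for literals and is preserved by $\wedge$ and $\vee$. Let
$\psi=\Diamond\psi'$ and $\gamma\to^*\gamma'\models\psi'$. At least $n^{d-1}K$
nodes go from $q$ to one and the same state $p$. Then
$\gamma+q\to^*\gamma'+p$ by Lemma~\ref{lem:copy}, and $\gamma'+p\models\psi'$
by induction. If $\varphi\in\NQB$, the property applies to $\neg\varphi$. So a
smallest initial configuration satisfying $\varphi$ has at most $n^dK$ nodes in
each state. \qed
\end{proof}

\begin{lemma}\label{lem:eval}
For any query $\varphi$, whether it holds in an initial configuration with at
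most $N$ nodes can be decided in space polynomial in $|\cP|+|\varphi|+\log N$.
\end{lemma}
\begin{proof}
The truth of a query depends only on the vector $\#\gamma$, which takes
$O(n\log(N+1))$ bits. To test for a step between two vectors, try every
broadcast rule and every assignment of numbers of receivers to the reception
rules. Savitch's algorithm then decides reachability within the bound.
Enumerate the initial vectors and evaluate $\varphi$ recursively. For
$\Diamond\psi$, enumerate the vectors with the same total, and evaluate $\psi$
on the reachable ones. The recursion has depth at most $|\varphi|$. \qed
\end{proof}

Proposition~\ref{prop:pspace} and Lemmas~\ref{lem:small} and~\ref{lem:eval}
give the result of this section.

\begin{theorem}\label{thm:one}
NRP restricted to $\NQD$ and NRP restricted to $\NQB$ are \pspace-complete.
\end{theorem}

\section{Complexity for NRP}

We now allow both modalities, and begin with the lower bound. Let
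\begin{gather*}
\varphi_\wedge=\Diamond(\#\ok\geq1)\wedge\Box(\#\err=0),\\
\varphi_{\Box\Diamond}=\Box\Diamond(\#\ok\geq1),\qquad
\varphi_{\Diamond\Box}=\Diamond\Box(\#\err=0).
\end{gather*}

\begin{proposition}\label{prop:hard}
NRP is \expspace-hard for each of the fixed queries $\varphi_\wedge$,
$\varphi_{\Box\Diamond}$ and $\varphi_{\Diamond\Box}$.
\end{proposition}

We reduce from the following standard \expspace-hard
problem~\cite{FMR68,Esp98}. The input is a number $h\geq1$ in unary and a
deterministic counter machine $\cM$ with increments, decrements and zero tests.
Its counters start at $0$ and are promised never to exceed $2^{2^{h-1}}$. The
question is whether $\cM$ halts.

The idea is that a group of nodes, each of which can send one message and must
then wait for a signal, behaves like a rechargeable battery. Its capacity is
the size of the group. Batteries of exactly the right capacities can simulate
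counters. The $\Diamond$ of the query will ensure that no capacity is too
small, and the $\Box$ that none is too large.

\paragraph{Batteries.}
Let $C$ be a finite set of \emph{batteries}. A \emph{battery automaton} is a
finite directed graph of \emph{locations}, with an entry and an exit, whose
edges carry actions $\Skip$, $\Use(c)$ or $\Fill(c)$ with $c\in C$. No edge
leaves the exit. Given \emph{capacities} $\kappa:C\to\nat$, battery $c$ has a
charge between $0$ and $\kappa(c)$. The action $\Fill(c)$ sets the charge to
$\kappa(c)$. The action $\Use(c)$ lowers it by one, and is blocked at $0$.

A word of actions is \emph{$\kappa$-admissible} if it can be executed from full
batteries. Equivalently, for each $c$, every factor without $\Fill(c)$ contains
at most $\kappa(c)$ occurrences of $\Use(c)$. In particular, factors of
admissible words are admissible. An automaton \emph{succeeds under $\kappa$} if
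some path from its entry to its exit carries a $\kappa$-admissible word.

We first work with \emph{programs}, whose edges may also call non-recursive
procedures. We describe them with sequencing (;), nondeterministic choice
($\op{or}$) and nondeterministic iteration ($^*$). A run is \emph{complete} if
it gets from the entry to the exit without blocking.

\paragraph{Counters made of batteries.}
Let $N_0=1$ and $N_{i+1}=N_i^2+1$, so that $N_h\geq2^{2^{h-1}}$. Each level
$i<h$ has three counters $I_i,J_i,T_i$. Level $h$ has the counters of $\cM$ and
a counter $T_h$. A counter $X$ of level $i$ is a pair of batteries $X,\bar X$
of level $i$, with intended capacities $\kappa^*(X)=\kappa^*(\bar X)=N_i$. It
\emph{holds} $a$ if their charges are $a$ and $N_i-a$ respectively.

A \emph{body} of level $i$ is either $\Use(c)$ for a battery $c$ of level $i$,
or
\[
\beta_{X,Y}=\big(\Use(X);\Use(\bar Y)\big)\ \op{or}\
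\big(\Use(\bar X);\Use(Y)\big)
\]
for distinct counters $X,Y$ of level $i$, one of which is $T_i$. For each body
$\beta$ of level $i$ there is a procedure $\Rep_i[\beta]$, meant to execute
$\beta$ exactly $N_i-1$ times. The following macros of level $i$ call these
procedures. In the last five, $X\neq T_i$.
\begin{align*}
\op{drain}(c)&=\Use(c);\ \Rep_i[\Use(c)]\\
\op{move}(X,Y,\alpha)&=\Fill(Y);\ \Fill(\bar Y);\ \alpha;\
   \Rep_i[\beta_{X,Y}]\\
\op{load}(X)&=\Fill(X);\ \Fill(\bar X);\ \op{drain}(\bar X)\\
\op{clear}(X)&=\Fill(X);\ \Fill(\bar X);\ \op{drain}(X)\\
\op{zero}(X)&=\op{drain}(\bar X);\ \Fill(\bar X)\\
\op{inc}(X)&=\op{move}\big(X,T_i,(\Use(\bar X);\Use(\bar T_i))\big);\
   \op{move}(T_i,X,\beta_{T_i,X})\\
\op{dec}(X)&=\op{move}\big(X,T_i,(\Use(X);\Use(T_i))\big);\
   \op{move}(T_i,X,\beta_{T_i,X})
\end{align*}
The procedures are $\Rep_0[\beta]=\Skip$ and
\begin{align*}
\Rep_{i+1}[\beta]={}&\op{load}(I_i);\\
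&\Big(\op{dec}(I_i);\ \op{load}(J_i);\
  \big(\op{dec}(J_i);\beta\big)^*;\ \op{zero}(J_i)\Big)^*;\\
&\op{zero}(I_i).
\end{align*}
Macros are expanded, but calls are not. So there are $O(h+|\cM|)$ procedures,
each of constant size.

\begin{lemma}\label{lem:levels}
Let $0\leq i\leq h$, and let $\kappa$ agree with $\kappa^*$ on all levels below
$i$. The following hold from any charges.
\begin{description}
\item[(a)] For a body $\beta$ of level $i$, the complete runs of
$\Rep_i[\beta]$ have the same set of outcomes on the batteries of level at
least $i$ as those of $N_i-1$ consecutive copies of $\beta$.
\item[(b)] Suppose that $\kappa$ also agrees with $\kappa^*$ on level $i$, and
let $X\neq T_i$ be a counter of level $i$. Then $\op{load}(X)$ and
$\op{clear}(X)$ have complete runs, after which $X$ holds $N_i$ and $0$
respectively. If $X$ holds $a$, then $\op{zero}(X)$, $\op{inc}(X)$ and
$\op{dec}(X)$ have a complete run iff $a=0$, $a<N_i$ and $a>0$ respectively.
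After any such run $X$ holds $0$, $a+1$ and $a-1$ respectively. On levels at
least $i$, these macros change only the counters $X$ and $T_i$.
\end{description}
\end{lemma}
\begin{proof}
Part (a) is trivial for $i=0$. We show that (a) for $i$ implies (b) for $i$,
and that (b) for $i$ implies (a) for $i+1$.

Assume (a), and write $N=N_i$. Then $\op{drain}(c)$ acts as exactly $N$ uses of
$c$. So it completes iff $c$ is full, and it leaves $c$ empty. This proves the
claims on $\op{load}$, $\op{clear}$ and $\op{zero}$.

Consider $\op{move}(X,Y,\alpha)$, where $X$ holds $a$ and may be $T_i$. The
program $\alpha$, and each of the $N-1$ executions of $\beta_{X,Y}$, takes one
unit from the pair $X,\bar X$. The pair contains exactly $N$ units and is not
refilled. A complete run must therefore use $X$ exactly $a$ times and $\bar X$
exactly $N-a$ times. This determines the uses of $Y$ and $\bar Y$, which start
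full:
\[
\begin{array}{c|c|c|c|c}
\alpha&\text{ requires }&\text{ uses of }Y\ &\text{ uses of }\bar Y\ &
\ Y\text{ then holds}\\\hline
\beta_{X,Y}&&N-a&a&a\\
\Use(\bar X);\Use(\bar Y)\ &a<N&N-a-1&a+1&a+1\\
\Use(X);\Use(Y)\ &a>0&N-a+1&a-1&a-1
\end{array}
\]
Conversely, if the requirement is met, all these numbers lie between $0$ and
$N$, so a complete run exists. The claims on $\op{inc}$ and $\op{dec}$ follow.
The last claim of (b) is immediate from (a).

Now assume (b) for $i$, and let $\beta$ be a body of level $i+1$. In
$\Rep_{i+1}[\beta]$, the macros for $I_i$ and for $J_i$ do not disturb each
other's counter or any higher level, and $\beta$ touches only level $i+1$. In a
complete run the outer loop is therefore taken exactly $N_i$ times, and the
inner loop exactly $N_i$ times in each of these. With these numbers of
iterations all the macros can be completed. So the effect on levels above $i$
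is that of $N_i^2=N_{i+1}-1$ copies of $\beta$. \qed
\end{proof}

Part (a) assumes nothing about the capacities of level $i$. We can therefore
use it to measure them.

\begin{lemma}\label{lem:automata}
From $\cM$ and $h$ one can build in polynomial time battery automata $\Arun$
and $\Aover$ of size $O(h+|\cM|)$. Both use the batteries above and a common
set of further batteries $r$, for which we put $\kappa^*(r)=1$. Both begin by
filling all batteries. For every $\kappa$, the following are equivalent:
\begin{description}
\item[(i)] $\Arun$ succeeds under $\kappa$ and $\Aover$ does not;
\item[(ii)] $\kappa=\kappa^*$ and $\cM$ halts.
\end{description}
\end{lemma}
\begin{proof}
The program $\op{Run}$ executes $\Fill(c);\op{drain}(c)$ for every battery $c$
of every level. It then clears the counters of $\cM$ and follows the control
graph of $\cM$, using $\op{inc}$, $\op{dec}$ and $\op{zero}$. (A test for a
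non-zero value is a decrement followed by an increment.) It exits when $\cM$
halts. The program $\op{Over}$ chooses a battery $c$ of any level and executes
$\Fill(c);\op{drain}(c);\Use(c)$.

We turn each program into an automaton that contains one copy of every
procedure. Each call edge $s$ gets a new battery $r_s$, its \emph{flag}. If $s$
goes from $u$ to $u'$ and calls $\pi$, we replace it by the two edges
\[
u\xrightarrow{\Fill(r_s)}\text{entry of }\pi,\qquad
\text{exit of }\pi\xrightarrow{\Use(r_s)}u' .
\]
Both automata start with a prologue that fills all batteries and then uses
every flag once. This defines $\Arun$. To obtain $\Aover$ we also add, for each
flag $r$, a fresh path $\Fill(r);\Use(r);\Use(r)$ from the end of the prologue
to the exit.

Suppose that all flags have capacity $1$. Then the added paths are blocked, and
the prologue leaves the flags empty and the other batteries full. From then on,
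the charged flags are exactly those of the pending calls. Indeed, as there is
no recursion, exactly one call to $\pi$ is pending when the exit of $\pi$ is
reached. So the correct return edge is the only one enabled, and it empties
that flag. Hence each automaton succeeds iff its program has a complete run.

Assume (i). Every flag has capacity at least $1$, since $\Arun$ passes the
prologue. It has capacity at most $1$, since otherwise $\Aover$ succeeds by an
added path. So $\op{Run}$ has a complete run and $\op{Over}$ has none. Suppose
that $\kappa$ agrees with $\kappa^*$ below level $i$, and let $c$ have level
$i$. By Lemma~\ref{lem:levels}(a), $\op{drain}(c)$ acts as $N_i$ uses of $c$.
Thus $\op{Run}$ gives $\kappa(c)\geq N_i$, and $\op{Over}$ gives
$\kappa(c)<N_i+1$. By induction on $i$ we get $\kappa=\kappa^*$.

Finally, let $\kappa=\kappa^*$. Then $\op{Over}$ has no complete run. By
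Lemma~\ref{lem:levels}(b) and the promise on $\cM$, $\op{Run}$ has one iff
$\cM$ halts. This proves both implications. \qed
\end{proof}

\paragraph{Batteries made of nodes.}
Let $\cA$ be a graph of locations and actions as above, with a location $\err$
that no edge leaves. The process $\cP(\cA)$ has the locations as states,
together with states $\st{full}_c$ and $\st{empty}_c$ for each battery $c$. A
node in a location is a \emph{controller}. A node in $\st{full}_c$ or
$\st{empty}_c$ is a \emph{$c$-cell}. The rules are:
\begin{itemize}
\item $\tuple{\st{full}_c,!!\st{use}_c,\st{empty}_c}$ and
$\tuple{\st{empty}_c,??\st{fill}_c,\st{full}_c}$ for each battery $c$;
\item $\tuple{u,\tau,u'}$, $\tuple{u,??\st{use}_c,u'}$ or
$\tuple{u,!!\st{fill}_c,u'}$ for each edge from $u$ to $u'$ with action
$\Skip$, $\Use(c)$ or $\Fill(c)$ respectively;
\item $\tuple{u,!!\st{dup},u}$ and $\tuple{u,??\st{dup},\err}$ for each
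location $u$, including $\err$.
\end{itemize}
Controllers remain controllers, and $c$-cells remain $c$-cells. A lone
controller never receives $\st{dup}$, so it moves only along edges of $\cA$.

\begin{lemma}\label{lem:cells}
Let $\kappa$ be any capacities.
\begin{description}
\item[(i)] In an execution with only one controller and at most $\kappa(c)$
$c$-cells for each $c$, the path of the controller is $\kappa$-admissible.
\item[(ii)] In a configuration with $\kappa(c)$ $c$-cells for each $c$, a
controller can follow any $\kappa$-admissible path from its location that fills
each battery before its first use.
\end{description}
\end{lemma}
\begin{proof}
(i) Each $\Use(c)$ edge needs a broadcast by a $c$-cell, which becomes empty.
That cell cannot broadcast again until the controller takes a $\Fill(c)$ edge.
So within a factor without $\Fill(c)$ these senders are distinct.

(ii) Deliver each $\st{fill}_c$ to all $c$-cells. For each $\Use(c)$, let one
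full $c$-cell send to the controller alone. From the first $\Fill(c)$ on, the
number of full $c$-cells equals the charge of $c$. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:hard}]
Take disjoint copies of $\Arun$ and $\Aover$, and call their exits $\ok$ and
$\err$ respectively.

\smallskip\noindent
\emph{The queries $\varphi_\wedge$ and $\varphi_{\Box\Diamond}$.}
Form $\cA_1$ by adding a location $\st{start}$, with $\Skip$ edges from
$\st{start}$ to both entries and from every location except $\err$ to
$\st{start}$. Take $\cP(\cA_1)$, with $\st{start}$ and all the $\st{full}_c$ as
initial states.

Suppose that $\cM$ halts. Start with one controller and $\kappa^*(c)$ $c$-cells
for each $c$. If the controller reached $\err$, then by
Lemma~\ref{lem:cells}(i) its path after the last visit to $\st{start}$ would
make $\Aover$ succeed under $\kappa^*$. This contradicts
Lemma~\ref{lem:automata}. So from every reachable configuration the controller
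can return to $\st{start}$, and then reach $\ok$ by
Lemmas~\ref{lem:automata} and~\ref{lem:cells}(ii). Both queries hold.

Conversely, let an initial configuration satisfy one of the two queries. It
contains a controller, since $\ok$ is reachable. If it contained several, two
broadcasts of $\st{dup}$ could send them all to $\err$, which violates both
queries. So there is exactly one. It can reach $\ok$, and it cannot reach
$\err$, which it would never leave. Let $\kappa$ count the cells. By
Lemma~\ref{lem:cells}, $\Arun$ succeeds under $\kappa$ and $\Aover$ does not.
By Lemma~\ref{lem:automata}, $\cM$ halts.

\smallskip\noindent
\emph{The query $\varphi_{\Diamond\Box}$.}
Let $e_1$ and $e_2$ be the entries of $\Arun$ and $\Aover$. Form $\cA_2$ from
the two automata by adding $\Skip$ edges
\begin{itemize}
\item from every location of $\Arun$ to $\err$, and
\item from $\ok$, and from every location of $\Aover$ except $\err$, to $e_2$.
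\end{itemize}
Extend $\cP(\cA_2)$ with a state $\st{idle}$, a unique initial state $q_0$, and
the rules
\[
\tuple{q_0,!!\st{join},e_1},\qquad
\tuple{q_0,??\st{join},\st{idle}},\qquad
\tuple{q_0,??\st{join},\st{full}_c}\ \text{ for each }c .
\]
These rules only assign roles, so the proof of Lemma~\ref{lem:cells} still
applies. Put $k^*=1+\sum_c\kappa^*(c)$. We claim that the initial configuration
$\iota_k$ with $k$ nodes satisfies
\begin{equation}\label{eq:size}
\iota_k\models\varphi_{\Diamond\Box}
\quad\text{iff}\quad\cM\text{ halts and }k\geq k^* .
\end{equation}

Suppose that $\cM$ halts and $k\geq k^*$. One broadcast of $\st{join}$ creates
a controller and $\kappa^*(c)$ $c$-cells for each $c$, and makes all other
nodes idle. The controller traverses $\Arun$ and moves to $e_2$. If it could
now reach $\err$, its path after the last visit to $e_2$ would make $\Aover$
succeed under $\kappa^*$. So $\Box(\#\err=0)$ holds at this point.

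Conversely, let $\iota_k\to^*\gamma\models\Box(\#\err=0)$. No node of $\gamma$
is in $q_0$ or in $\Arun$, since such a node can reach $\err$ on its own. In
particular $\st{join}$ has been broadcast, so there is a controller. All
controllers of $\gamma$ are in $\Aover$, and two of them could produce $\err$
using $\st{dup}$. Hence the whole execution has exactly one controller. Let
$\kappa$ count the cells of $\gamma$. The controller is not in $\err$, so it
has traversed $\Arun$ from $e_1$ to $\ok$. By Lemma~\ref{lem:cells}(i), $\Arun$
succeeds under $\kappa$. If $\Aover$ succeeded too, the controller could return
to $e_2$ and reach $\err$ by Lemma~\ref{lem:cells}(ii). By
Lemma~\ref{lem:automata}, $\cM$ halts and $\kappa=\kappa^*$, so $k\geq k^*$.
\qed
\end{proof}

We turn to the matching upper bound. Let $B=2^{(3n^3)^{n^2}}$.

\begin{lemma}\label{lem:basis}
For every feasible $M$ there is a feasible $M'\sqsubseteq M$ with $|M'|\leq B$.
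\end{lemma}
\begin{proof}
Take a $\sqsubseteq$-minimal feasible $M'\sqsubseteq M$. Let
$x_1\leq\dots\leq x_z$ be its non-zero entries, so $z\leq n^2$, and let
$k_j=x_1+\dots+x_j$. For $0\leq j<z$ write $M'=A+H$, where $A$ keeps the first
$j$ entries and $H$ the others. By Lemma~\ref{lem:compress},
$A+f(k_j)\mathbf 1_H$ is feasible. If $x_{j+1}>f(k_j)$, this matrix is strictly
below $M'$, which is impossible. Hence
$k_{j+1}+2\leq k_j+2+f(k_j)\leq(k_j+2)^{3n^3}$. Since $k_0=0$, we get
$k_z\leq B$. \qed
\end{proof}

\begin{lemma}\label{lem:threshold}
If $\#\gamma(q)\geq n^d\max(K,B)$, then $\gamma\models\varphi$ iff
$\gamma+q\models\varphi$.
\end{lemma}
\begin{proof}
We use induction on $\varphi$. Atoms and boolean connectives are immediate. Let
$\varphi=\Diamond\psi$ and $t=n^{d-1}\max(K,B)$.

If $\gamma\to^*\gamma'\models\psi$, then at least $t$ nodes go from $q$ to some
state $p$. We have $\gamma+q\to^*\gamma'+p$ by Lemma~\ref{lem:copy}, and
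$\gamma'+p\models\psi$ by induction.

If $\gamma+q\to^*\gamma'\models\psi$ with matrix $M$, then $M(q,p)\geq t+1>B$
for some $p$. By Lemmas~\ref{lem:basis} and~\ref{lem:copy}, $M$ remains
feasible when this entry is lowered by one. So $\gamma\to^*\gamma''$, where
$\gamma''+p$ has the same counts as $\gamma'$ and $\#\gamma''(p)\geq t$. By
induction $\gamma''\models\psi$. \qed
\end{proof}

A smallest initial configuration satisfying $\varphi$ thus has at most
$n^{d+1}\max(K,B)$ nodes. The logarithm of this number is exponential in the
size of the input, so Lemma~\ref{lem:eval} solves NRP in exponential space.
With Proposition~\ref{prop:hard} we obtain our main result.

\begin{theorem}\label{thm:main}
NRP is \expspace-complete. It remains so for each of the fixed queries
$\varphi_\wedge$, $\varphi_{\Box\Diamond}$ and $\varphi_{\Diamond\Box}$.
\end{theorem}

\section{Complexity of the Cut-off Problem}

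Consider a process with one initial state $q_0$ and a target state $\err$. Call
a size $k$ \emph{positive} if $\iota_k\models\Box\Diamond(\#\err\geq1)$, and
\emph{negative} otherwise, that is, if $\iota_k\models\varphi_{\Diamond\Box}$.
If the target is never left, as in our constructions, then $k$ is positive iff
a scheduler that chooses steps uniformly at random reaches the target from
$\iota_k$ with probability one. A \emph{cut-off} is a number $k$ such that all
sizes from $k$ on have the same sign, called the sign of the cut-off. By
Lemma~\ref{lem:threshold}, $n^2B$ is a cut-off. The Cut-off Problem (COP) is
the following.
\begin{description}
\item[Input:] A process with one initial state, and a target state.
\item[Output:] Yes, if its cut-offs are positive.
\end{description}

The problem was first posed for \emph{register protocols}~\cite{BMRSS16}. There
the nodes share one register, which ranges over a finite set and has a given
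initial value, and one node moves at a time. A transition
$q\xrightarrow{W(a)}q'$ writes $a$. A transition $q\xrightarrow{R(a)}q'$ is
enabled when the register holds $a$, and leaves it unchanged. Signs and
cut-offs are defined as above. The main theorem of~\cite{BMRSS16} states that a
register protocol has a cut-off at most doubly exponential in its size, and
that the sign can be decided in \expspace.

\begin{proposition}\label{prop:cutoff}
COP is \expspace-hard for mobile ad hoc networks and for register protocols. In
both models, for every $h\geq1$ and each sign, there is an instance with $O(h)$
states whose least cut-off has that sign and exceeds $2^{2^{h-1}}$.
\end{proposition}
\begin{proof}
By~\eqref{eq:size}, the cut-offs of the process built for
$\varphi_{\Diamond\Box}$ are negative iff $\cM$ halts. Hardness follows, since
\expspace\ is closed under complement. Now let $\cM$ halt immediately. The
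process has $O(h)$ states, and its least cut-off is $k^*>N_h$, which is
negative. If we delete the state $\st{idle}$, the proof of~\eqref{eq:size}
shows that $k^*$ is the only negative size. The least cut-off is then $k^*+1$,
which is positive.

It remains to obtain~\eqref{eq:size}, and its variant without $\st{idle}$, for
a register protocol. The difficulty is that a value written once can be read
many times. In $\Arun$ and $\Aover$, we therefore split each $\Use(c)$ edge
into a $\Skip$ edge followed by a $\Use(c)$ edge, through a fresh location.
Lemma~\ref{lem:automata} is unaffected. We then form $\cA_2$ as before. The
register initially holds $\bot$. Edges with actions $\Skip$, $\Fill(c)$ and
$\Use(c)$ become transitions $W(\bot)$, $W(\st{fill}_c)$ and $R(\st{use}_c)$
respectively. The other transitions, with a new controller state $e'$, are
\begin{gather*}
\st{full}_c\xrightarrow{W(\st{use}_c)}\st{empty}_c,\qquad
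\st{empty}_c\xrightarrow{R(\st{fill}_c)}\st{full}_c,\\
q_0\xrightarrow{W(\st{join})}e_1,\qquad
q_0\xrightarrow{R(\st{join})}\st{full}_c,\qquad
q_0\xrightarrow{R(\st{join})}\st{idle},\\
e_2\xrightarrow{W(\st{dup})}e_2,\qquad
e_2\xrightarrow{W(\bot)}e',\qquad
e'\xrightarrow{W(\bot)}e_2,\qquad
e'\xrightarrow{R(\st{dup})}\err .
\end{gather*}
Unspecified reads are self-loops, as in~\cite{BMRSS16}. They change nothing and
we disregard them. We count $e'$ as a location of $\Aover$, and check the four
facts on which the proof of~\eqref{eq:size} rests.

First, roles can be assigned as before: one node writes $\st{join}$ and all the
others read it. No node leaves $q_0$ before $\st{join}$ is written.

Second, two controllers in $\Aover$ can produce $\err$. Both return to $e_2$,
the first moves to $e'$, the second writes $\st{dup}$, and the first reads it.
A lone controller cannot read $\st{dup}$ in $e'$, because it wrote $\bot$ on
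entering $e'$ and nobody else writes $\st{dup}$. Its other moves in the last
line are loops on $e_2$ that act as $\Skip$.

Third, Lemma~\ref{lem:cells}(i) holds. Consider a factor of the path of a lone
controller, with no $\Fill(c)$ and with $j\geq1$ reads of $\st{use}_c$. The
controller's move just before each of these reads writes $\bot$, so a $c$-cell
writes $\st{use}_c$ in between. From the first of these writes of $\bot$ to the
last of these reads, the register never holds $\st{fill}_c$. No $c$-cell is
refilled in that period, so the $j$ writers are distinct and $j\leq\kappa(c)$.

Fourth, Lemma~\ref{lem:cells}(ii) holds. After each write of $\st{fill}_c$, let
all empty $c$-cells read it. Just before each read of $\st{use}_c$, let one
full $c$-cell write it.

The proof of~\eqref{eq:size}, with or without $\st{idle}$, now applies
unchanged. \qed
\end{proof}

The upper bounds are known~\cite{BMRSS16,BW21}. For networks they also follow
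from Lemmas~\ref{lem:threshold} and~\ref{lem:eval}, by evaluating
$\varphi_{\Diamond\Box}$ at size $n^2B$.

\begin{theorem}\label{thm:cutoff}
COP is \expspace-complete for mobile ad hoc networks and for register
protocols. In both models the least cut-off is doubly exponential in the worst
case, for either sign.
\end{theorem}

\section{Conclusion}

The classification of~\cite{DSTZ12a} extends to all nested reachability queries
with cardinality constraints. Nesting a single modality keeps the problem in
\pspace, whereas one $\Diamond$ together with one $\Box$ makes it
\expspace-complete. The same construction shows that the \expspace\ algorithm
of~\cite{BMRSS16} for the cut-off problem is optimal. Since
$\pspace\neq\expspace$, both the \pspace\ bound and the exponential cut-off
stated in~\cite[Theorem~6]{BGW22} fail unconditionally. For networks with $n$
states, our bounds on the worst-case cut-off are $2^{2^{\Omega(n)}}$ and
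$2^{2^{O(n^2\log n)}}$. We leave the exact top exponent open.

\end{document}
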